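\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{N-1}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Classification of entire solutions]{Classification of entire solutions of nonlinear elliptic equations with gradient terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all nonnegative solutions in $\R^N$ of a class of superlinear coercive equations modeled on $\Delta u\pm g(|\nabla u|)=f(u)$, with no assumption on growth or symmetry. Every solution has a trace on the sphere at infinity, and the trace is an order preserving bijection between the solutions and the upper semicontinuous functions $\Sp\to[-\infty,\infty)$. This holds for $\Delta u+|\nabla u|^q=u^m$ in the whole solvable range $q>1$, $0<m\le q$. For the Keller--Osserman equation $\Delta u=f(u)$ with $f$ convex, it holds if and only if a second integral condition is satisfied, whose threshold lies at $f(s)=s(\log\log s)^2$. We also obtain a sharp gradient bound, and a classification for equations in general form.
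\end{abstract}

\maketitle

\section{Introduction}

Most of what is known about positive solutions of
\begin{equation}\label{eq}
\Delta u=H(u,|\nabla u|)\quad\text{in }\R^N,\ N\ge2,
\end{equation}
with $H$ increasing in $u$, concerns whether there is one. Here we take up the next question, and find all of them. Our models are
$$
\Delta u=f(u)\pm g(|\nabla u|)\quad\text{in }\R^N,\leqno(P_\pm)
$$
where $f,g\in C([0,\infty))\cap C^1((0,\infty))$ vanish at $0$, $f$ is strictly increasing, and $g$ is strictly increasing or identically zero.

\medskip
A \emph{solution} will always be a nonnegative $C^1$ function which satisfies the equation in the sense of distributions. Nothing is required at infinity.

\medskip
The existence theory starts with Keller \cite{Ke} and Osserman \cite{O}. Let $F(s)=\int_0^sf$. They showed that $\Delta u=f(u)$ has a positive entire solution exactly when
\begin{equation}\label{KO}
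\int_1^\infty\frac{ds}{\theta(s)}=\infty
\end{equation}
for $\theta=\sqrt{2F}$. Gradient terms arise in stochastic control, see Lasry and Lions \cite{LL}. Felmer, Quaas and Sirakov \cite{FQS} gave existence and nonexistence conditions for $(P_\pm)$. In particular, $(P_-)$ has a positive radial solution if \eqref{KO} holds for $\theta=\sqrt{2F}$ or for $\theta=g^{-1}\circ f$. For $f(s)=s^m$ and $g(p)=p^q$ they found that $(P_+)$ has a positive solution if and only if $\max\{m,q\}\le1$, and $(P_-)$ if and only if $m\le\max\{1,q\}$. Criteria for other operators can be found in \cite{CLV,J,SS}.

These works leave the set of solutions undescribed. In bounded domains the corresponding question is answered, for power nonlinearities, by the theory of boundary traces \cite{MV,Ms}. In $\R^N$, the solutions of the linear equation $\Delta u=u$ are the functions $\int_{\Sp}e^{x\cdot\xi}d\mu(\xi)$ with $\mu\ge0$ a finite measure \cite{CL}. Uniqueness and symmetry for equations with a decaying weight are studied in \cite{DGGW}. We know of no earlier classification for a superlinear equation $(P_\pm)$ which has positive entire solutions. We shall see that measures are then replaced by semicontinuous functions, and the integral by a maximum.

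\medskip
Given an increasing function $\theta$ which satisfies \eqref{KO}, put
$$
\rho(s)=\int_1^s\frac{d\sigma}{\theta(\sigma)},\qquad \rho(0)\in[-\infty,0).
$$
We will show that every solution satisfies
\begin{equation}\label{grad}
|\nabla u|\le\theta(u).
\end{equation}
Then $\rho(u)$ is $1$-Lipschitz, unless it is identically $-\infty$. Hence $\rho(u(r\xi))-r$ is nonincreasing in $r$, and we can define the \emph{trace}
$$
\tr u(\xi)=\lim_{r\to\infty}\big(\rho(u(r\xi))-r\big),\qquad\xi\in\Sp.
$$
It belongs to the set $\mathcal U$ of upper semicontinuous functions from $\Sp$ to $[-\infty,\infty)$. For $\phi\in\mathcal U$ we write
$$
\phi^*(x)=\max_{\xi\in\Sp}\big(x\cdot\xi+\phi(\xi)\big).
$$
The classification consists of the following two statements.
\begin{itemize}
\item[(T1)] For each $\phi\in\mathcal U$ there is exactly one solution with trace $\phi$. Moreover, $u\le w$ if and only if $\tr u\le\tr w$.
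\item[(T2)] There are $c_0\in\R$ and a function $\omega$ with $\omega(c)\to0$ as $c\to\infty$, such that every solution $u$, with trace $\phi$, satisfies
$$
\phi^*\le\rho(u)\le\max\{\phi^*,c\}+\omega(c)\quad\text{in }\R^N,\text{ for all }c\ge c_0.
$$
\end{itemize}

We begin with $(P_-)$, in two situations which correspond to the two existence conditions of \cite{FQS}.
\begin{itemize}
\item[(A)] $g\equiv0$, and $\theta=\sqrt{2F}$ satisfies \eqref{KO} and is convex for large $s$.
\item[(B)] $g$ is convex, $1<q_1\le pg'(p)/g(p)\le q_2$ for $p\ge1$, and $\theta=g^{-1}\circ f$ is concave for large $s$.
\end{itemize}

\begin{theorem}\label{t1}
Assume {\rm(A)} or {\rm(B)}. Then every solution of $(P_-)$ satisfies \eqref{grad}.

{\rm(i)} If
\begin{equation}\label{second}
\int_2^\infty\frac{ds}{f(s)\rho(s)}<\infty,
\end{equation}
then {\rm(T1)} and {\rm(T2)} hold.

{\rm(ii)} If \eqref{second} fails, then $\int_{\Sp}\tr u=-\infty$ for every solution, and the trace is neither injective nor onto $\mathcal U$.
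\end{theorem}

Let us look at the hypotheses. The convexity of $\sqrt F$ is the condition used in \cite{CDG} for uniqueness of boundary blow-up solutions. Since $d(2Ff'-f^2)=2F\,df'$, it holds when $f$ is convex, and it holds for large $s$ when $f$ is convex and superlinear at infinity. If $f(s)=s(\log s)^\alpha$ for large $s$, with $\alpha>0$, then positive solutions exist exactly for $\alpha\le2$, and \eqref{second} holds for all these $\alpha$. If $f(s)=s(\log\log s)^\alpha$ for large $s$, then \eqref{second} holds if and only if $\alpha>2$. So there is a second threshold, which lies between linear growth and that of Keller and Osserman.

For powers, (B) and \eqref{second} hold whenever $q>1$ and $0<m\le q$. By \cite{FQS}, these are all the cases with $\max\{m,q\}>1$ in which either of the equations $(P_\pm)$ has a positive solution. For example, if $u$ solves $\Delta u+|\nabla u|^q=u^q$, then $e^{-r}u(r\xi)$ converges to an upper semicontinuous function $\Sp\to[0,\infty)$, and each such function comes from exactly one solution.

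\medskip
\noindent{\it Remark 1.} Let $w$ be an entire solution, of any sign, of the Lasry--Lions equation $-\Delta w+|\nabla w|^q+\lambda w=0$, with $q>1$ and $\lambda>0$. Then $w^+$ is a viscosity subsolution of $(P_+)$ with $f(s)=\lambda s$ and $g(p)=p^q$, so $w\le0$ by \cite[Theorem 1]{FQS}. Thus Theorem \ref{t1}, applied to $-w$, classifies all entire solutions of this equation.

\medskip
For $(P_+)$ the superlinear solvable range is logarithmic, and we have the following result.

\begin{theorem}\label{t2}
Let $f(s)=s\log^\alpha(e+s)$ and $g(p)=p\log^\beta(e+p)$, with $0\le\beta\le1$ and $\beta<\alpha\le2$. Let $\theta$ be the solution of $\theta\theta'=f+g(\theta)$, $\theta(0)=0$, which is positive on $(0,\infty)$. Then \eqref{grad}, {\rm(T1)} and {\rm(T2)} hold for $(P_+)$.
\end{theorem}

We do not classify the solutions when \eqref{second} fails, nor those of $(P_+)$ when $\beta\ge\alpha$.

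\medskip
The closest result to (T1) that we know of is geometric. Treibergs \cite{T} constructed entire spacelike hypersurfaces of constant mean curvature in Minkowski space with prescribed asymptotics, and Bonsante, Seppi and Smillie \cite{BSS} classified them by semicontinuous functions on the sphere. The form of our statement, and the use of planes and cones as barriers, come from that theory. Large families of solutions have also been built from planar fronts in \cite{HN,MRR}.

The bound \eqref{grad} extends Modica's inequality \cite{Mo} to solutions of unrestricted growth. For $g\equiv0$ our proof of it uses no convexity. It combines a rough estimate with a comparison to one-dimensional models, an idea which goes back to Kr\"oger \cite{Kr} and Bakry and Qian \cite{BQ}.

\medskip
Both theorems rest on a statement for \eqref{eq}. In the variable $v=\rho(u)$ this equation reads, where $u>0$,
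\begin{equation}\label{veq}
\Delta v=A(u,|\nabla v|),\qquad A(s,\tau):=\frac{H(s,\tau\theta(s))}{\theta(s)}-\tau^2\theta'(s).
\end{equation}
Subsolutions and supersolutions correspond under this change of variable. We use the following hypotheses.
\begin{itemize}
\item[(H1)] $H=H(s,p)$ is continuous on $[0,\infty)^2$, locally Lipschitz on $(0,\infty)\times[0,\infty)$ and $C^1$ on $(0,\infty)^2$. It is strictly increasing in $s$, $H(0,0)=0$, and $\partial_p(H/p)$ is bounded above on bounded sets.
\item[(H2)] There is a continuous $\Theta>0$ on $[0,\infty)$ with $\int^\infty ds/\Theta=\infty$, such that $|\nabla u(0)|\le\Theta(u(0))$ for every solution in $B_1$.
\item[(H3)] $\theta\in C([0,\infty))\cap C^1((0,\infty))$ is increasing, $\theta(0)=0$, \eqref{KO} holds, and $A(s,1)\le0$ for all $s>0$.
\item[(H4)] There is $s_0>0$ such that, for $s\ge s_0$ and $0\le\tau\le1$, the function $A$ is nondecreasing in $s$ and $A(s,\tau)\ge a(s)(1-\tau-b(s))$. Here $a>0$ is nondecreasing, $b\ge0$ is nonincreasing, both are continuous, and
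$$
\int^\infty\Big(\frac1{a(s)\rho(s)}+b(s)\Big)\frac{ds}{\theta(s)}<\infty.
$$
\end{itemize}

\begin{theorem}\label{t3}
Under {\rm(H1)--(H4)}, the statements \eqref{grad}, {\rm(T1)} and {\rm(T2)} hold for \eqref{eq}.
\end{theorem}

The shape of a solution can be read from its trace.

\begin{theorem}\label{t4}
Assume {\rm(H1)--(H4)}. Let $u$ be a solution with trace $\phi$, and let $D=\{\phi>-\infty\}$.

{\rm(i)} $u(x)\to\infty$ as $|x|\to\infty$ if and only if $D$ lies in no closed hemisphere. The solution is nondecreasing in the direction $h$ if and only if $h\cdot\xi\ge0$ on $D$. It is radial about $x_0$ if and only if $\phi(\xi)+x_0\cdot\xi$ is constant.

{\rm(ii)} In the setting of Theorem \ref{t1} {\rm(i)}, if $1/f$ is convex on $(0,\infty)$, then $u$ is convex.
\end{theorem}

So every solution either tends to infinity or is monotone in some direction, and those which tend to infinity are in general not radial. Part (ii) applies to all the powers above. Convex solutions also satisfy the equation with $\Delta$ replaced by the Pucci operator $\mathcal M^+$, normalized as in \cite{FQS}.

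\section{Preliminaries}

Solutions belong to $W^{2,r}_{loc}$ for all $r<\infty$ and have continuous Laplacian. Under (H1) they are $C^2$ where $u>0$, and they are in $W^{3,r}_{loc}$ where $\nabla u\ne0$. We often use that a continuous distributional Laplacian is nonpositive at a local maximum, as one sees from spherical means. This gives the comparison principle.

\begin{proposition}\label{comp}
Let $H$ be strictly increasing in $s$, and let $u,w$ be continuous in $\overline\Omega$. Suppose that in $\Omega\cap\{u>w\}$ both are $C^1$ with continuous Laplacians, and that there
$$
\Delta u\ge H(u,|\nabla u|),\qquad\Delta w\le H(w,|\nabla w|).
$$
Then $u-w$ has no positive local maximum in $\Omega$. In particular, if $\Omega$ is bounded and $u\le w$ on $\partial\Omega$, then $u\le w$ in $\Omega$.
\end{proposition}

\begin{proof}
At such a maximum the gradients agree and $\Delta u\le\Delta w$. This contradicts the strict monotonicity of $H$.
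\end{proof}

By (H2), $\int_0^uds/\Theta$ is $1$-Lipschitz for every entire solution. Together with $W^{2,r}$ estimates, this shows that
\begin{equation}\label{compact}
\text{the entire solutions with }u(0)\le S\text{ form a compact set in }C^1_{loc}.
\end{equation}
The next result turns the rough bound (H2) into the sharp one.

\begin{proposition}\label{sharp}
Under {\rm(H1)--(H3)}, every solution of \eqref{eq} satisfies \eqref{grad}.
\end{proposition}

\begin{proof}
We may assume that $u$ is not constant. Let $\mathcal K$ be the closure in $C^1_{loc}$ of the set of translates of $u$, and let $s_*=\inf u$. If $u$ were bounded, then by \eqref{compact} an element of $\mathcal K$ would have a positive maximum. This is impossible, since $H(s,0)>0$ for $s>0$. So $u$ takes every value in $(s_*,\infty)$. For $s\ge s_*$ set
$$
\Phi(s)=\max\{|\nabla w(0)|:w\in\mathcal K,\ w(0)=s\},\qquad Y=\Phi^2/2.
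$$
By \eqref{compact} the maximum is attained and $\Phi$ is upper semicontinuous. Clearly $\Phi\le\Theta$, $\Phi(s_*)=0$, and $|\nabla w|\le\Phi(w)$ for all $w\in\mathcal K$.

Given $s>s_*$, take a ball in $\{u<s\}$ which touches $\{u=s\}$. Near the contact point $\Delta u\ge-C|\nabla u|$, so $\nabla u\neq0$ at that point by Hopf's lemma. Hence $\Phi$ is locally bounded away from zero on $(s_*,\infty)$.

Suppose that $\psi\in C^2$ touches $Y$ from above at $s>s_*$. Put $p=\Phi(s)$, and choose $w\in\mathcal K$ with $w(0)=s$ and $|\nabla w(0)|=p$. Then $\frac12|\nabla w|^2-\psi(w)$ has a local maximum at $0$. There $D^2w\,\nabla w=\psi'\nabla w$, so $\psi'$ is an eigenvalue of $D^2w$, and
$$
|D^2w|^2\ge\psi'^2+\frac{(H-\psi')^2}{N-1}.
$$
Bochner's formula gives $|D^2w|^2+p^2H_s+pH_p\psi'\le p^2\psi''+\psi'H$ at $0$. Therefore
\begin{equation}\label{visc}
p^2\psi''\ge p^2H_s+pH_p\psi'-\psi'(H-\psi')+\frac{(H-\psi')^2}{N-1}.
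\end{equation}
The right side is a quadratic polynomial in $\psi'$ with positive leading coefficient. So $\psi''$ is bounded below, locally uniformly in $s$, and $Y$ is locally semiconvex on $(s_*,\infty)$. In particular $Y$ is locally Lipschitz, the singular part of $Y''$ is nonnegative, and \eqref{visc} holds almost everywhere with $Y$ in place of $\psi$.

Now define
$$
k=\frac{H(s,\Phi)-Y'}{\Phi}.
$$
This function has locally bounded variation, and the singular part of its derivative is nonpositive. Almost everywhere,
$$
\Phi^3k'=\Phi^2H_s+\Phi H_pY'-\Phi^2Y''-Y'(H-Y')\le-\frac{\Phi^2k^2}{N-1}.
$$
Thus $k$ is nonincreasing. If $k(s_1)<0$, then $-1/k$ is positive and nonincreasing on $(s_1,\infty)$, with derivative at most $-1/((N-1)\Phi)$. This gives
$$
\int_{s_1}^\infty\frac{ds}{\Theta}\le\int_{s_1}^\infty\frac{ds}{\Phi}\le\frac{N-1}{|k(s_1)|},
$$
contrary to (H2). So $k\ge0$, that is, $\Phi'\le H(s,\Phi)/\Phi$.

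By (H3), $\theta'\ge H(s,\theta)/\theta$. Hence (H1) gives $(\Phi-\theta)'\le C(\Phi-\theta)$ where $\Phi>\theta$, on bounded intervals. Since $(\Phi-\theta)^+\to0$ as $s\downarrow s_*$, Gronwall's lemma yields $\Phi\le\theta$.
\end{proof}

Let $\Psi$ be the inverse of $\rho$, extended by zero to $[-\infty,\rho(0)]$. It is convex, and $\Psi'=\theta(\Psi)$. By (H3), the planar fronts $\Psi(x\cdot\xi+c)$ are subsolutions where they are positive. If \eqref{grad} holds and $v=\rho(u)$, then $v(x)\ge v(r\xi)-|x-r\xi|$. Letting $r\to\infty$ we find
\begin{equation}\label{inf}
\tr u(\xi)=\inf_{x\in\R^N}\big(v(x)-x\cdot\xi\big).
\end{equation}
It follows that
\begin{equation}\label{transl}
v\ge(\tr u)^*,\qquad\tr u(\cdot+h)(\xi)=\tr u(\xi)+h\cdot\xi.
\end{equation}

We end this section with radial supersolutions which stay close to cones. Write $\bar a=a\circ\Psi$ and $\bar b=b\circ\Psi$. The integral condition in (H4) says that $1/(t\bar a(t))$ and $\bar b(t)$ are integrable at infinity. In particular $\bar a\to\infty$ and $\bar b\to0$. Fix $c_0>\max\{\rho(s_0),0\}$ with $\bar b(c_0)\le1$, and for $c\ge c_0$ set
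$$
\omega(c)=\frac1{\bar a(c)}+\int_c^\infty\bar b(t)\,dt+(N-1)\int_0^\infty\min\Big\{1,\frac1{r\,\bar a(r+c)}\Big\}dr.
$$
This function is finite and nonincreasing. It tends to zero by dominated convergence.

\begin{proposition}\label{barrier}
Assume {\rm(H1)--(H4)}. For each $c\ge c_0$ there is a function $V_c$ such that $\Psi(V_c(|x|))$ is a $C^2$ supersolution of \eqref{eq}, and
$$
V_c(0)=c+\omega(c),\qquad V_c(r)\ge c+r\quad\text{for all }r\ge0.
$$
\end{proposition}

\begin{proof}
Put $a_c(r)=\bar a(r+c)$ and $b_c(r)=\bar b(r+c)$. The function
$$
y(r)=\int_0^r\Big(\frac\sigma r\Big)^{N-1}\exp\Big(-\int_\sigma^ra_c\Big)\,a_c(\sigma)(1-b_c(\sigma))\,d\sigma
$$
solves
\begin{equation}\label{ode}
y'+\frac{N-1}ry=a_c\,(1-y-b_c),\qquad y(0)=0.
\end{equation}
By monotonicity of $a_c$ and $b_c$, we have $0\le y\le1-b_c$ and $y\le ra_c$. Since $1/a_c$ is nonincreasing and $0\le y\le1$, integration by parts gives $\int_0^Ry'/a_c\le1/\bar a(c)$. Dividing \eqref{ode} by $a_c$ and integrating, we get
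$$
\int_0^\infty(1-y)\,dr\le\omega(c).
$$
So $V_c(r)=c+\omega(c)+\int_0^ry$ satisfies $V_c\ge c+r$. As $1-y-b_c\ge0$, it follows that
$$
\Delta V_c=a_c(1-y-b_c)\le\bar a(V_c)\big(1-y-\bar b(V_c)\big)\le A(\Psi(V_c),y).
$$
By \eqref{veq}, $\Psi(V_c)$ is a supersolution.
\end{proof}

\section{Proof of the main theorems}

We first reduce the model cases to Theorem \ref{t3}, whose proof is given afterwards and is independent of them.

\medskip
\noindent{\bf Proof of Theorem \ref{t1}, Part (i).} Hypothesis (H1) is clear, since $H/p=f(s)/p-g(p)/p$ is nonincreasing in $p$. The main point is the following lemma.

\begin{lemma}\label{rough}
Hypothesis {\rm(H2)} holds in the cases {\rm(A)} and {\rm(B)}.
\end{lemma}

\begin{proof}
{\it Case} (A). We use Julin's Harnack inequality \cite[Theorem 1.1]{J}. It states that there is $C_0=C_0(N)$ such that, for every nondecreasing $f\ge0$ and every nonnegative solution $u\in W^{1,2}(B_2)$ of $\Delta u=f(u)$,
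$$
\int_{\inf_{B_1}u}^{\sup_{B_1}u}\frac{ds}{\sqrt{F(s)}+s}\le C_0.
$$
Let $u$ be a solution in $B_1$. We may assume $t=u(0)>0$, since otherwise $\nabla u(0)=0$. Put $K=e^{3C_0}$ and $r=\min\{1/4,\sqrt{t/f(Kt)}\}$. Apply the inequality to $u(rx)$, for which $F$ is replaced by $r^2F$. For $t\le s\le Kt$ we have $r^2F(s)\le r^2sf(Kt)\le s^2$. So the integral over $[t,Kt]$ exceeds $C_0$, and $u\le Kt$ in $B_r$. The gradient estimate for Poisson's equation now gives
$$
|\nabla u(0)|\le C\big(t/r+rf(Kt)\big)\le\Theta(t):=C\big(1+t+\sqrt{tf(Kt)}\big).
$$
If $1/\Theta$ were integrable at infinity, monotonicity would give $\Theta(t)/t\to\infty$. Then $\Theta(t)^2\le Ctf(Kt)\le CF((K+1)t)$ for large $t$, which contradicts \eqref{KO}.

\smallskip
{\it Case} (B). We use Bernstein's method, as in \cite{Li}. Choose $K\ge1$ with $2\theta(s)\le K(1+s)$ for all $s$. Put $p=|\nabla u|$, $W=p-K(1+u)$ and $\mu=g(p)/p$. Where $W>0$ we have $p>1$ and $f(u)\le g(p/2)\le g(p)/2$. Hence $\Delta u\le-\mu p/2$ there. Bochner's formula and $f'\ge0$ give
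$$
\Delta W\ge\Delta p\ge\frac{\mu^2p}{4N}-\frac{|\nabla p|^2}p-q_2\,\mu|\nabla p|.
$$
Let $\zeta=1/4-|x|^2$ and $\gamma=1/(q_1-1)$. At a positive maximum of $\zeta^\gamma W$ in $B_{1/2}$, we have $|\nabla W|\le Cp/\zeta$ and $\Delta W\le Cp/\zeta^2$. Thus $|\nabla p|\le Cp/\zeta$, and the inequality above yields $\mu\le C/\zeta$. Since $\mu\ge g(1)p^{q_1-1}$, we obtain $\zeta^\gamma W\le\zeta^\gamma p\le C$. So (H2) holds with $\Theta(s)=C(1+s)$.
\end{proof}

Set $a=f/\theta$. In case (A) we have $a=\theta'$ and $A(s,\tau)=a(s)(1-\tau^2)$. In case (B) we have $a=g(\theta)/\theta$ and
$$
A(s,\tau)=\int_\tau^1g'(\lambda\theta(s))\,d\lambda-\tau^2\theta'(s).
$$
In both cases (H3) holds, so \eqref{grad} follows from Proposition \ref{sharp}. In both cases $a$ and $A(\cdot,\tau)$, $0\le\tau\le1$, are nondecreasing on some interval $[s_0,\infty)$, and there
\begin{equation}\label{Abounds}
a(1-\tau-b)\le A\le Ca(1-\tau).
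\end{equation}
Here $b=0$ in case (A). In case (B), $b=\theta'/a$, and we have used $g(\tau\theta)\le\tau g(\theta)$ and $g'(\theta)\le Cg(\theta)/\theta$. This $b$ is nonincreasing, and
$$
\int^\infty\frac b\theta\,ds=\int^\infty\frac{\theta'}{g(\theta)}\,ds<\infty.
$$
Since $a\rho\theta=f\rho$, condition \eqref{second} gives (H4), and Theorem \ref{t3} applies.\hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{t1}, Part (ii).} Suppose that $\int_{\Sp}\tr u>-\infty$ for some solution $u$. We show that \eqref{second} holds. Let $v=\rho(u)$ and $t_0=\rho(s_0)$. Define $\chi$ by $\chi=0$ on $(-\infty,t_0]$ and $\chi'(t)=1-e^{t_0-t}$ for $t>t_0$. The function $z=\chi(v)$ is in $W^{2,r}_{loc}$. Where $v>t_0$, we get from \eqref{Abounds} and $|\nabla v|\le1$ that
$$
\Delta z\le C\bar a(v)\chi'(1-|\nabla v|)+1-\chi'\le\big(1+C\bar a(v)\big)(1-|\nabla z|).
$$
Now $v\le|x|+c$, with $c=\max\{v(0),t_0\}$. So almost everywhere in $\R^N$
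$$
\Delta z\le\Lambda(|x|)(1-\partial_rz),\qquad\Lambda(r):=1+C\bar a(r+c).
$$
Let $y(r)$ be the derivative of the mean of $z$ over $\partial B_r$. Then $|y|\le1$ and $y'+(N-1)y/r\le\Lambda(1-y)$. For $r\ge1$ this implies
$$
\frac{N-1}{r\Lambda}\le N(1-y)-\frac{y'}\Lambda.
$$
We have $z(r\xi)\ge r+\tr u(\xi)-t_0-1$, and therefore $\int_1^\infty(1-y)\,dr<\infty$. Also $-\int_1^Ry'/\Lambda\le2$ for all $R$, by integration by parts. Hence $1/(r\Lambda(r))$ is integrable at infinity, which is \eqref{second}.

Consequently, if \eqref{second} fails, no bounded function is a trace. Moreover the positive radial solutions given by \cite{Ke,O,FQS} have trace identically $-\infty$, as does $u\equiv0$.\hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{t2}.} Write $\ell(p)=\log^\beta(e+p)$, which is concave, and $\nu=\max\{\alpha/2,\beta\}$. Then $\nu\le1$ and $\nu<\alpha$. Hypothesis (H1) is clear.

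For (H2) we select a point as in the doubling argument of \cite{PQS}. Let $u$ be a solution in $B_1$. Put $z=u+e^{4N}$, $w=\log z$ and $M=|\nabla\log w|$. Let $x_0$ maximize $(1/2-|x|)M(x)$ in $\overline B_{1/2}$. It is enough to bound this maximum, so we assume that it exceeds $2$. Denote by $M_0,z_0,w_0$ the values at $x_0$. Then $M_0\ge4$, and $M\le2M_0$ in $B_{1/M_0}(x_0)$.

Let $r=2N/(M_0w_0)$ and $p_0=|\nabla u(x_0)|=M_0z_0w_0$. In $B_r(x_0)$ we have $|\log w-\log w_0|\le4N/w_0\le1$, and so $|w-w_0|\le C$. Thus in this ball $z\le Cz_0$, $|\nabla u|\le Cp_0$, and
$$
|\Delta z|\le C(z_0w_0^2+p_0\log p_0).
$$
Splitting $z$ into a positive harmonic function and a Green potential, we get
$$
p_0\le\frac{Nz_0}r+Cr\sup_{B_r(x_0)}|\Delta z|\le\frac{p_0}2+Cp_0\frac{\log M_0}{M_0}.
$$
So $M_0\le C$, and (H2) holds with $\Theta(s)=C(e+s)\log(e+s)$.

Next, the equation for $\theta$ is $\theta'=f/\theta+\ell(\theta)$. Its right side is one-sided Lipschitz in $\theta$, which gives uniqueness. For large $C$, the function $C(e+s)\log^\nu(e+s)$ is a supersolution. The solutions with $\theta(0)=\e$ decrease, as $\e\downarrow0$, to the required one, and
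$$
s\le\sqrt{2F(s)}\le\theta(s)\le C(e+s)\log^\nu(e+s).
$$
With $a=f/\theta$ we have
$$
A(s,\tau)=a(s)(1-\tau^2)+\big[\tau\ell(\tau\theta)-\tau^2\ell(\theta)\big],
$$
so (H3) holds. For $0\le\tau\le1$ the bracket is nondecreasing in $\theta$, by concavity of $\ell$, and it is nonnegative at $\theta=0$. For large $s$ we have $a\ge c\log^{\alpha-\nu}s$ and $f\rho\ge cs\log^{1+\alpha-\nu}s$, with $c>0$. So (H4) holds with $b=0$, provided $a$ is eventually increasing.

To check this, note that $\theta a'=f'-a^2-a\ell(\theta)$. At a zero of $a'$ we have $a\ell(\theta)\le f'$ and $\theta'/\theta=f'/f$. Therefore at such a point
$$
\theta a''=f''-a\ell'(\theta)\theta'\ge f''-\frac{\beta f'^2}{f\log(e+s)}=(\alpha-\beta+o(1))\frac{\log^{\alpha-1}s}s
$$
as $s\to\infty$. So every large critical point of $a$ is a strict local minimum, and $a$ is eventually monotone. Since $a\to\infty$, it is eventually increasing.\hfill$\Box$

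\medskip
We come to the general statements.

\medskip
\noindent{\bf Proof of Theorem \ref{t3}.} The bound \eqref{grad} is Proposition \ref{sharp}.

\smallskip
{\it Step 1. Proof of} (T2). The lower bound is in \eqref{transl}. By the second formula there, it is enough to prove the upper bound at $x=0$, where $\phi^*(0)=\max\phi$. Let $v=\rho(u)$, $c\ge c_0$ and $c'>\max\{\phi^*(0),c\}$. The compact sets $\{\xi:v(r\xi)-r\ge c'\}$ decrease with $r$ and have empty intersection. So they are empty for large $r$, and $u\le\Psi(V_{c'}(|x|))$ on all large spheres. By Propositions \ref{comp} and \ref{barrier},
$$
v(0)\le c'+\omega(c')\le c'+\omega(c).
$$
Now let $c'$ decrease to $\max\{\phi^*(0),c\}$.

\smallskip
{\it Step 2. Comparison and uniqueness.} It is obvious that $u\le w$ implies $\tr u\le\tr w$. Conversely, let $\tr u\le\tr w$. By (T2),
\begin{equation}\label{close}
\rho(u)\le\max\{\rho(w),c\}+\omega(c)\quad\text{for all }c\ge c_0.
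\end{equation}
Let $M$ be the supremum of $(u-w)^+$ on $\{w\le s_0+1\}$, with $M=0$ if this set is empty. It is finite by \eqref{close}.

For $\e>0$ consider $w_\e=\Psi(\rho(w)+\e)$ in $\{w>s_0\}$. By \eqref{grad} and (H4),
$$
\Delta(\rho(w)+\e)=A(w,|\nabla\rho(w)|)\le A(w_\e,|\nabla\rho(w)|).
$$
So $w_\e$ is a supersolution there. We claim that $u-w_\e\le M$ in this set.

Suppose not, and take a maximizing sequence $x_j$ for $u-w_\e$. Since $w_\e\ge w$, we have $w(x_j)>s_0+1$ for large $j$. Choose $c$ with $\omega(c)<\e$. By \eqref{close}, $u>w_\e$ is possible only where $\rho(w)<c$. So $w(x_j)$ and $u(x_j)$ are bounded. By \eqref{compact}, a subsequence of the translates $u(\cdot+x_j)$, $w(\cdot+x_j)$ converges to solutions $\bar u$, $\bar w$. Then $\bar w(0)>s_0$, and $\bar u-\bar w_\e$ has a positive local maximum at $0$. As $\bar w_\e$ is a supersolution near $0$, this contradicts Proposition \ref{comp}, and the claim follows.

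Letting $\e\to0$ we obtain $u-w\le M$ in $\R^N$. If $M>0$, translate along a maximizing sequence for $u-w$ in $\{w\le s_0+1\}$. In the limit we get two solutions whose difference has a positive maximum, which is again impossible. Hence $u\le w$.

\smallskip
{\it Step 3. Existence.} Let $\phi\in\mathcal U$ and $\phi_n=\max\{\phi,-n\}$. The function $\phi_n^*=\max\{\phi^*,|x|-n\}$ is convex and $1$-Lipschitz. The sets $\Omega_n=\{\phi_n^*<n\}$ are bounded and convex, and they increase to $\R^N$.

Fix a large $n$, and put $S=\Psi(n)$ and $L=\theta(S)$. Let $T(s)$ be the point of $[0,S]$ closest to $s$. The function
$$
\widetilde H(s,p)=H(T(s),\min\{p,L\})+\arctan(s-T(s))
$$
is bounded, continuous, and strictly increasing in $s\in\R$. Schauder's fixed point theorem gives $u_n\in C(\overline\Omega_n)\cap C^1(\Omega_n)$ with
$$
\Delta u_n=\widetilde H(u_n,|\nabla u_n|)\ \text{ in }\Omega_n,\qquad u_n=S\ \text{ on }\partial\Omega_n.
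$$
We compare $u_n$ with the constants $0$ and $S$, and then with the fronts $\Psi(x\cdot\xi+\phi_n(\xi))$, whose gradients are at most $L$ in $\Omega_n$. This gives
$$
\Psi(\phi_n^*)\le u_n\le S,\qquad\text{and so}\qquad S-u_n\le L\operatorname{dist}(\cdot,\partial\Omega_n).
$$
Therefore $u_n(\cdot+h)\le u_n+L|h|$ on the boundary of $\Omega_n\cap(\Omega_n-h)$. The right side is a supersolution, so this inequality holds inside as well. Thus $|\nabla u_n|\le L$, and $u_n$ solves the original equation.

Let $x_0\in\Omega_n$, $c\ge c_0$ and $c'=\max\{\phi_n^*(x_0),c\}$. Then $\phi_n^*(x)\le c'+|x-x_0|$, so $u_n\le\Psi(V_{c'}(|x-x_0|))$ on $\partial\Omega_n$. By comparison,
$$
\rho(u_n(x_0))\le\max\{\phi_n^*(x_0),c\}+\omega(c).
$$
By this bound and (H2), a subsequence of $u_n$ converges in $C^1_{loc}$ to an entire solution $u$, and
\begin{equation}\label{sand}
\phi^*\le\rho(u)\le\max\{\phi^*,c\}+\omega(c)\quad\text{for all }c\ge c_0.
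\end{equation}
Finally, upper semicontinuity of $\phi$ gives
$$
\phi^*(r\xi)-r=\max_{\eta\in\Sp}\Big(\phi(\eta)-\frac r2|\eta-\xi|^2\Big)\to\phi(\xi)\quad\text{as }r\to\infty.
$$
So \eqref{sand} implies $\phi\le\tr u\le\phi+\omega(c)$ for every $c\ge c_0$, that is, $\tr u=\phi$.\hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{t4}, Part (i).} By (T2), $u\to\infty$ at infinity if and only if $\phi^*\to\infty$. If $D\subset\{h\cdot\xi\le0\}$ for some $h\neq0$, then $\phi^*$ is bounded above on the ray through $h$. Otherwise, by compactness of the sphere, some finite subset of $D$ lies in no closed hemisphere, and then $\phi^*\to\infty$. The other two assertions follow from (T1) and \eqref{transl}, since the trace commutes with rotations.\hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{t4}, Part (ii).} We use the convex envelope method of Alvarez, Lasry and Lions \cite{ALL}. Assume first that $\phi$ is bounded below. We have $\theta\to\infty$; in case (B) this follows from $a\to\infty$. So $u\ge\Psi(|x|+\inf\phi)$ grows superlinearly.

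Let $\hat u$ be the convex envelope of $u$. Each $x$ is then a convex combination $\sum\lambda_ix_i$, with $\lambda_i>0$, such that $\hat u(x)=\sum\lambda_iu(x_i)$ and one affine function touches $u$ from below at all the $x_i$. Let $p$ be the length of its gradient. Then $H_i:=H(u(x_i),p)=\Delta u(x_i)\ge0$.

Suppose that $\psi\in C^2$ touches $\hat u$ from below at $x$. Whenever $\mu_i\ge0$ and $\sum\lambda_i\mu_i=1$, we have
$$
\psi(x+h)\le\sum\lambda_iu(x_i+\mu_ih)
$$
for small $h$, with equality at $h=0$. Hence $|\nabla\psi(x)|=p$ and $\Delta\psi(x)\le\sum\lambda_i\mu_i^2H_i$. If some $H_i$ vanishes, we take all the other $\mu_j$ to be zero and get $\Delta\psi(x)\le0\le H(\hat u(x),p)$. Otherwise we take $\mu_i$ proportional to $1/H_i$, and get
$$
\Delta\psi(x)\le\Big(\sum\lambda_i/H_i\Big)^{-1}\le H(\hat u(x),p).
$$
The last inequality holds because $1/(f-g(p))$ is a convex increasing function of $1/f$, and so is convex in $s$ where it is positive. Thus $\hat u$ is a viscosity supersolution.

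Since $\Psi(\phi^*)$ is convex, $\hat u\ge\Psi(\phi^*)$. For large $n$ we have $\phi_n=\phi$, so the functions $u_n$ of Step 3 satisfy $u_n\le\hat u$ on $\partial\Omega_n$. They are $C^2$ where they are positive, so $u_n-\hat u$ has no positive maximum in $\Omega_n$. Passing to the limit and using uniqueness, we get $u\le\hat u$. So $u$ is convex.

For general $\phi$, the solutions with traces $\phi_n$ are convex. By (T1), (T2) and \eqref{compact}, they decrease to a solution which satisfies \eqref{sand}. This limit has trace $\phi$, so it is $u$.\hfill$\Box$

\end{document}
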